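\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Furstenberg families, chaos and reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that there is no Furstenberg family $\mathcal{A}$ for which $\mathcal{A}$-hypercyclicity of Banach space operators is equivalent to chaos, and none for which it implies chaos other than vacuously. This answers both parts of a question of Bonilla and Grosse-Erdmann. Indeed, a single invertible operator, on $c_0$ or on $\ell^1$, is $\mathcal{A}$-hypercyclic for every family $\mathcal{A}$ for which some Banach space operator is, although it has no non-zero periodic point and no non-trivial invariant probability measure. Such operators exist on $\ell^p(Z)$ for every separable non-reflexive space $Z$. As a consequence, a separable Banach space $Z$ is reflexive if and only if some Furstenberg family characterizes chaos on $\ell^2(Z)$. We also answer questions of Cardeccia and Muro and of Bayart, Grivaux, Matheron and Menet.
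\end{abstract}

\section{Introduction}

Many notions in linear dynamics ask for an orbit that visits every non-empty open set along a large set of times. Hypercyclicity, frequent hypercyclicity \cite{BaGr06} and their relatives differ only in the meaning of the word `large', that is, in the choice of a Furstenberg family $\mathcal{A}$; see B\`es, Menet, Peris and Puig \cite{BMPP16}. The notable exception is chaos, which is defined through periodic points. Bonilla and Grosse-Erdmann \cite[Section 2]{BoGr18} asked whether chaos is nonetheless equivalent to $\mathcal{A}$-hypercyclicity for some family $\mathcal{A}$, for operators on Banach spaces. Failing that, they asked for a family for which $\mathcal{A}$-hypercyclicity at least implies chaos.

So far, candidates have been ruled out one at a time. Bayart and Grivaux \cite{BaGr07} found a frequently hypercyclic weighted shift on $c_0$ that is not chaotic. Bonilla and Grosse-Erdmann did the same for very frequent hypercyclicity, and they suggested that the answer might be negative. Further non-chaotic operators with strong recurrence properties appear in \cite[Section 6.5]{BaMa09} and \cite{Zha26}. On the other hand, Cardeccia and Muro \cite{CaMu22} gave a positive answer on reflexive spaces, and more generally for adjoint operators, by means of a family $\mathcal{AP}_b$ defined through arithmetic progressions. They showed that this particular family fails on $c_0$ and left the general question open.

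Our purpose is to answer both parts of the question in the negative. Call a family admissible if some operator on a non-zero Banach space is $\mathcal{A}$-hypercyclic. We construct \emph{one invertible operator that is $\mathcal{A}$-hypercyclic for all admissible families $\mathcal{A}$ at once, but whose non-zero backward orbits are all unbounded}; see Theorem \ref{t-main} and Corollary \ref{c-main}. These orbits are in fact large for so long that the operator has no invariant probability measure except the Dirac measure at $0$, and that its inverse is not frequently hypercyclic. For the family of sets of positive lower density, an operator with this last property was obtained on $\ell^1$ by Menet \cite{Men22}.

The construction works on $\ell^p(Z)$ as soon as the separable space $Z$ is not reflexive. It therefore provides a converse to the theorem of Cardeccia and Muro: on a separable space that is a Banach lattice or of the form $\ell^p(Z)$, \emph{chaos is characterized by a Furstenberg family if and only if the space is reflexive}; see Theorem \ref{t-refl}.

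We proceed as follows. Section \ref{s-fur} isolates the only property of admissible families that we need. Section \ref{s-crit} contains a weakening of the Frequent Hypercyclicity Criterion that still yields $\mathcal{A}$-hypercyclicity for all of them. Non-reflexivity enters in Section \ref{s-wei}, where it supplies a sequence of operator weights. In Section \ref{s-main} we perturb a direct sum of shifts with these weights to obtain the main result. The characterization of reflexivity follows in Section \ref{s-refl}. In Section \ref{s-ex} we answer questions from \cite{CaMu22} and \cite{BGMM24}, and we settle the much easier case of Fr\'echet spaces.

Before starting we fix the terminology. Spaces may be real or complex, and operators are linear and continuous.

\begin{definition}
(a) A \textit{Furstenberg family} is a non-empty family $\mathcal{A}$ of subsets of $\mathbb{N}_0$ that contains all supersets of its members.

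(b) An operator $T$ on $X$ is \textit{$\mathcal{A}$-hypercyclic} if there is some $x\in X$ such that $\{n\geq 0: T^nx\in U\}\in\mathcal{A}$ for every non-empty open set $U\subset X$. The families of non-empty sets, of sets of positive lower density and of sets of positive upper density define \textit{hypercyclic}, \textit{frequently hypercyclic} and \textit{upper frequently hypercyclic} operators, respectively.

(c) An operator is \textit{chaotic} if it is hypercyclic and its periodic points are dense.
\end{definition}

Throughout, $\Lambda$ is one of the spaces $\ell^p$, $1\leq p<\infty$, or $c_0$, and $\Lambda(Z)$ is the $\Lambda$-sum of countably many copies of a Banach space $Z$. General references are \cite{BaMa09} and \cite{GrPe11}.

\section{Admissible Furstenberg families}\label{s-fur}

If no operator is $\mathcal{A}$-hypercyclic then $\mathcal{A}$-hypercyclicity implies chaos for trivial reasons. We exclude this case and no other.

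\begin{definition}
A Furstenberg family $\mathcal{A}$ is \textit{admissible} if there is an $\mathcal{A}$-hypercyclic operator on some non-zero Banach space.
\end{definition}

\begin{example}\label{ex-adm}
(a) The families that define frequent, upper frequent, reiterative and very frequent hypercyclicity are admissible, see \cite[Section 2]{BoGr18}.

(b) Following \cite{CaMu22}, let $A\in\mathcal{AP}_b$ if, for some $k\geq 1$, the set $A$ contains arbitrarily long arithmetic progressions of difference $k$. If an open set $U$ contains a point of period $k$ for $T$ then every dense orbit meets each of the non-empty open sets $\bigcap_{j=0}^nT^{-jk}(U)$. Thus chaotic operators are $\mathcal{AP}_b$-hypercyclic, see \cite{Men17}, \cite{CaMu22}, and $\mathcal{AP}_b$ is admissible.
\end{example}

\begin{definition}
Let $g=(g_p)_{p\geq 1}$ be an increasing sequence of positive integers. Pairwise disjoint sets $A_p\subset\mathbb{N}_0$, $p\geq 1$, are \textit{$g$-separated} if $A_p\subset[g_p,\infty)$ for all $p$ and
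\[
|n-m|\geq \max(g_p,g_q)\quad\text{whenever $n\in A_p$, $m\in A_q$, $n\neq m$.}
\]
The sets are allowed to be empty.
\end{definition}

The next observation is essentially due to B\`es, Menet, Peris and Puig \cite{BMPP16}. We prove it in order to make clear that no invariance property of $\mathcal{A}$ is involved.

\begin{proposition}\label{p-sep}
An admissible Furstenberg family contains, for every $g$, a $g$-separated sequence of sets.
\end{proposition}

\begin{proof}
We may assume that $\varnothing\notin\mathcal{A}$. Let $y$ be an $\mathcal{A}$-hypercyclic vector for an operator $S$ on a non-zero Banach space. Its orbit is dense, hence infinite, so that the vectors $S^iy$, $i\geq 0$, are non-zero and pairwise distinct.

We choose open balls $O_p$ inductively. Given $O_1,\ldots,O_{p-1}$, the set
\[
K=\bigcup_{0\leq i<g_p}S^i\big(\{y\}\cup O_1\cup\ldots\cup O_{p-1}\big)
\]
is bounded. For large $t>0$, none of the vectors $tS^iy$, $0\leq i<g_p$, lies in $\overline{K}$. A sufficiently small open ball $O_p$ around $ty$ then satisfies
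\[
S^i(O_p)\cap K=\varnothing\quad (0\leq i<g_p),\qquad S^i(O_p)\cap O_p=\varnothing\quad (0<i<g_p).
\]
The sets $A_p=\{n\geq 0: S^ny\in O_p\}$ belong to $\mathcal{A}$. Let $n\in A_p$. Since $S^ny\notin K$, we have that $n\geq g_p$ and that $(n-g_p,n]$ meets no $A_q$ with $q<p$. The conditions for $i>0$ show that $(n,n+g_p)$ meets no $A_q$ with $q\leq p$. Hence the sets are $g$-separated.
\end{proof}

\section{An $\mathcal{A}$-Hypercyclicity Criterion for admissible families}\label{s-crit}

The Frequent Hypercyclicity Criterion \cite{BaGr06}, \cite{BoGr07} demands orbits that are summable in both directions, and for this reason it implies chaos. We keep the estimate on the orbits, but we require it only for finitely many backward steps at a time.

\begin{definition}
An invertible operator $T$ on a separable Banach space $X$ has \textit{property} (H) if, for every non-empty open set $U\subset X$, there is some $C>0$ such that, for every $k\geq 1$, there is some $z\in U$ with
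\begin{equation}\label{eq-H}
\|T^nz\|\leq C\,2^{-|n|}\quad\text{for all $n\geq -k$}.
\end{equation}
\end{definition}

Thus $z$ may depend on $k$, while $C$ may not. The usual construction of frequently hypercyclic vectors survives this change.

\begin{theorem}\label{t-crit}
Let $T$ have property \emph{(H)}.

\emph{(a)} For any non-empty open sets $U_p\subset X$, $p\geq 1$, there is a sequence $g$ such that, for any $g$-separated sets $A_p$, some $x\in X$ satisfies
\[
T^nx\in U_p\quad\text{for all $n\in A_p$, $p\geq 1$}.
\]

\emph{(b)} $T$ is $\mathcal{A}$-hypercyclic for every admissible Furstenberg family $\mathcal{A}$.
\end{theorem}

\begin{proof}
(a) Choose non-empty open sets $U_p'$ and a decreasing sequence of positive numbers $\varepsilon_p$ such that $z+h\in U_p$ whenever $z\in U_p'$ and $\|h\|\leq\varepsilon_p$. Let $C_p$ be the constant and $z_{p,k}$, $k\geq 1$, the vectors that (H) provides for $U_p'$. We may suppose that $(C_p)$ is increasing. Choose $g$ such that
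\[
C_p2^{-i}\leq \frac{\varepsilon_p}{4i^2}\quad\text{for all $i\geq g_p$, $p\geq 1$}.
\]
Given $g$-separated sets $A_p$, put
\[
x=\sum_{q\geq 1}\sum_{k\in A_q}T^{-k}z_{q,k}.
\]
Each $k$ occurs at most once, with a term of norm at most $\varepsilon_1/(4k^2)$. So the series converges absolutely. Now let $n\in A_p$. If $k\in A_q$, $k\neq n$, and $s=\max(p,q)$, then $|n-k|\geq g_s$ and $n-k\geq -k$, whence
\[
\|T^{n-k}z_{q,k}\|\leq C_s2^{-|n-k|}\leq\frac{\varepsilon_p}{4(n-k)^2}.
\]
Summation over $k$ gives $\|T^nx-z_{p,n}\|\leq\varepsilon_p$, so that $T^nx\in U_p$.

(b) Apply (a) to a countable base $(U_p)$ and use Proposition \ref{p-sep}.
\end{proof}

\begin{remark}\label{r-chaos}
Suppose that $z$ can always be chosen independently of $k$. Then the vectors $\sum_{j\in\mathbb{Z}}T^{jN}z$ are periodic and tend to $z$ as $N\to\infty$, so that $T$ is chaotic. On a reflexive space one can always arrange this by passing to a weak cluster point.
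\end{remark}

\section{Operator weights and non-reflexive spaces}\label{s-wei}

We look for operator weights that eventually expand every vector, but that contract certain vectors for as long as we please. These latter vectors have to be bounded and to stay in a fixed closed hyperplane that misses the origin.

Zippin \cite{Zip68} showed that a non-reflexive space with a basis has a non-shrinking one. Fonf, Lin and Wojtaszczyk \cite{FLW01} used non-shrinking decompositions to characterize reflexivity by the mean ergodic theorem, and we follow their lead. We can do without a basis thanks to the theorem of Ovsepian and Pe{\l}czy\'nski \cite{OvPe75}, see also \cite[Theorem 1.f.4]{LiTz77}: every separable infinite-dimensional Banach space $Z$ admits bounded sequences $(\zeta_j)$ in $Z$ and $(\varphi_j)$ in $Z^*$ such that $\varphi_i(\zeta_j)=\delta_{i,j}$ and the $\varphi_j$ separate the points of $Z$. Let us call $(\zeta_j,\varphi_j)_j$ a \textit{bounded total system}.

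\begin{lemma}\label{l-sys}
Every separable non-reflexive Banach space $Z$ has a bounded total system $(\zeta_j,\varphi_j)_{j\geq 1}$ for which the span of the $\varphi_j$ is not norm dense in $Z^*$.
\end{lemma}

\begin{proof}
Start with any bounded total system $(\zeta_j,\varphi_j)_{j\geq 0}$. We may suppose that the $\varphi_j$ span a dense subspace. Let $\Phi\in Z^{**}\setminus Z$. After renumbering the system and rescaling $\Phi$ we have that $\Phi(\varphi_0)=1$. The functionals
\[
\varphi_j'=\varphi_j-\Phi(\varphi_j)\varphi_0,\quad j\geq 1,
\]
are uniformly bounded, biorthogonal to $(\zeta_j)_{j\geq 1}$ and contained in $\ker\Phi$. If they all vanish at $z\in Z$ then $z-\varphi_0(z)\Phi\in Z^{**}$ annihilates every $\varphi_j$, $j\geq 0$. Thus $z=\varphi_0(z)\Phi$, which forces $z=0$. So $(\zeta_j,\varphi_j')_{j\geq 1}$ is as required.
\end{proof}

\begin{proposition}\label{p-wei}
Let $Z$ be a separable non-reflexive Banach space and $W=Z\oplus\Lambda$. Then there are invertible operators $D_i$ on $W$, $i\geq 1$, with $\sup_i\|D_i^{\pm1}\|<\infty$, a functional $\psi\in W^*$ and vectors $b_k$, $k\geq 1$, in the unit ball of $W$ such that
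\begin{itemize}
\item[\rm (i)] $\psi(b_k)=1$ and $D_ib_k=\frac12 b_k$ whenever $1\leq i\leq k$;
\item[\rm (ii)] for every non-zero $w\in W$,
\[
\liminf_{n\to\infty}2^{-n}\|D_n\cdots D_1w\|>0.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Take a system as in Lemma \ref{l-sys} and a functional $\psi\in Z^*$ at distance $2$ from the span of the $\varphi_j$. By the Hahn--Banach theorem, the restriction of $\psi$ to $\bigcap_{j\leq k}\ker\varphi_j$ has norm at least $2$. This subspace therefore contains a vector $b_k$ with $\|b_k\|\leq 1$ and $\psi(b_k)=1$. We identify $Z$ with $Z\oplus\{0\}$ and let $\psi$ vanish on $\Lambda$.

Choose a sequence $(j(i))_{i\geq 1}$ of positive integers with $j(i)\leq i$ that takes each value infinitely often. Let $(e_i)_{i\geq 1}$ be the unit vectors of $\Lambda$. For $(z,\xi)\in W$ put
\[
J_i(z,\xi)=(z,\xi)+\big(\xi_i-\varphi_{j(i)}(z)\big)\,(\zeta_{j(i)},-e_i).
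\]
Regard the numbers $\varphi_j(z)$ and $\xi_l$ as the coordinates of $(z,\xi)$. Then $J_i$ exchanges $\varphi_{j(i)}(z)$ with $\xi_i$ and leaves all other coordinates unchanged. The $J_i$ are uniformly bounded involutions. We define
\[
D_i=\Delta J_i,\quad\text{where}\quad \Delta(z,\xi)=(\tfrac12z,2\xi).
\]
Since $J_ib_k=b_k$ for $i\leq k$, condition (i) holds.

For (ii), let $w=(z,\xi)\neq 0$ and write $(z^{(n)},\xi^{(n)})=D_n\cdots D_1w$, $n\geq 0$. There are $n$ and $j$ with $\varphi_j(z^{(n)})\neq 0$. Indeed, if $z\neq 0$ we may take $n=0$, and if $\xi_l\neq 0$ we may take $n=l$ and $j=j(l)$. Let $i>n$ be minimal with $j(i)=j$. Then $\varphi_j(z^{(i-1)})\neq 0$ and hence $\xi^{(i)}_i\neq 0$. This coordinate is never exchanged again, so it is doubled at every later step.
\end{proof}

\section{Weighted shifts and their perturbations}\label{s-main}

We can now state the main result. The space $Y$ in it may be $\{0\}$.

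\begin{theorem}\label{t-main}
Let $Y$ and $Z$ be separable Banach spaces, where $Z$ is not reflexive, and let $X=Y\oplus\Lambda(Z)$. Let $S$ be an invertible operator on $Y$, and let $\rho:\mathbb{N}\to\mathbb{N}$ be any function with $\rho(n)\geq n$. Then $S$ extends to an invertible operator $T$ on $X$ such that
\begin{itemize}
\item[\rm (a)] $T$ has property \emph{(H)}, and hence is $\mathcal{A}$-hypercyclic for every admissible Furstenberg family $\mathcal{A}$;
\item[\rm (b)] for every $x\in X\setminus Y$,
\[
\limsup_{n\to\infty}\ \min_{n\leq m\leq\rho(n)}\|T^{-m}x\|=\infty.
\]
\end{itemize}
Moreover, $S$ also extends to a chaotic operator $T'$ on $X$ with property \emph{(H)}.
\end{theorem}

We will start from the direct sum $R$ of $S$ and of shifts whose non-zero backward orbits grow exponentially. The operator $T$ will be a limit of operators similar to $R$, in the manner of the approximation by conjugation method of Anosov and Katok \cite{AnKa70}. The $q$th similarity establishes \eqref{eq-H} near one more point. It has an appreciable effect only on vectors whose backward orbits are very large for a long time. Blocks that can influence earlier blocks only at such a price are familiar from the operators of Menet \cite{Men17}, \cite{Men22} and of Grivaux, Matheron and Menet \cite{GMM21}.

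\begin{proof}
Let $W$, $D_i$, $\psi$ and $b_k$ be given by Proposition \ref{p-wei}. Fix $\alpha\geq 2$ such that $\|S^{\pm1}\|\leq\alpha$ and $\|D_i^{\pm1}\|\leq\alpha$ for all $i$, and set $\beta=2\alpha$.

\medskip
\textit{Step 1: the shifts.} Let $E$ be the $\Lambda$-sum of copies of $W$ indexed by $\mathbb{Z}$. We write its elements as $v=(v(i))_{i\in\mathbb{Z}}$, and $w\otimes e_i$ is the sequence with entry $w$ at position $i$ and $0$ elsewhere. For an integer $L\geq 1$ put
\[
\varpi_i=\begin{cases}\beta^{|i|},&|i|\leq L,\\ \beta^L2^{L-|i|},&|i|>L,\end{cases}
\qquad
G_i=\begin{cases}(\varpi_{i+1}/\varpi_i)\,I,&i<L,\\ D_{i-L+1},&i\geq L.\end{cases}
\]
We define an invertible shift $B_L$ on $E$ by
\[
B_L^{-1}(w\otimes e_i)=G_iw\otimes e_{i+1}.
\]
All the operators $G_i^{\pm1}$ have norm at most $\beta$, and all but finitely many have norm at most $\alpha$. Hence
\begin{equation}\label{eq-B1}
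\|B_L^{\pm1}\|\leq\beta,\qquad \sup_{n\in\mathbb{Z}}\alpha^{-|n|}\|B_L^n\|<\infty.
\end{equation}
The definition also gives
\begin{equation}\label{eq-B2}
(B_L^iv)(0)=\beta^{-|i|}v(i),\quad |i|\leq L.
\end{equation}
By Proposition \ref{p-wei}(i) we have that $G_ib_k=(\varpi_{i+1}/\varpi_i)b_k$ for all $i<k$, so that
\begin{equation}\label{eq-B3}
\|B_L^n(b_k\otimes e_0)\|\leq\varpi_{-n}\leq(2\beta)^L2^{-|n|},\quad n\geq -k.
\end{equation}
Finally, suppose that $v(i)\neq 0$. Since the weights are invertible there is some $w\neq 0$ such that $(B_L^{-m}v)(i+m)=D_{i+m-L}\cdots D_1w$ for all large $m$. Thus, by Proposition \ref{p-wei}(ii),
\begin{equation}\label{eq-B4}
\liminf_{m\to\infty}2^{-m}\|B_L^{-m}v\|>0\quad\text{for every $v\neq 0$}.
\end{equation}

\medskip
\textit{Step 2: the similarities.} The space $\Lambda(Z)$ has a complemented copy of $\Lambda\cong\Lambda\oplus\Lambda$. Therefore $\Lambda(E)\cong\Lambda(Z)\oplus\Lambda\cong\Lambda(Z)$. As the assertions do not depend on the choice of an equivalent norm, we may assume that $X$ is the $\Lambda$-sum of the spaces
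\[
E_0=Y,\qquad E_q=E\quad(q\geq 1).
\]
We write $x=(x_q)_{q\geq 0}$ and $X_q=E_0\oplus\ldots\oplus E_q$. Fix a dense sequence $(y_q)_{q\geq 1}$ in $X$ with $y_q\in X_{q-1}$, and define functionals on $X$ by
\[
\pi_q(x)=2^q\,\psi(x_q(0)),\quad q\geq 1.
\]
We are going to choose positive integers $r_q$, $q\geq 1$. They determine the numbers $L_q=\rho(2r_q)+r_q$ and the operator
\[
R=S\oplus B_{L_1}\oplus B_{L_2}\oplus\ldots,
\]
which satisfies $\|R^{\pm1}\|\leq\beta$. Starting from $V_0=I$, $T_0=R$ and $L_0=0$, they also determine the operators
\begin{equation}\label{eq-def}
F_qx=\sum_{|i|\leq r_q}\pi_q(R^ix)\,T_{q-1}^{-i}y_q,\qquad V_q=(I+F_q)V_{q-1},\qquad T_q=V_qRV_q^{-1}.
\end{equation}
Here $F_qx$ depends only on $x_q$. By induction, $F_q$ takes its values in $X_{q-1}$, so that $F_q^2=0$ and
\begin{equation}\label{eq-V}
V_q=I+F_1+\ldots+F_q,\qquad V_q^{-1}=V_{q-1}^{-1}(I-F_q).
\end{equation}
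Consequently $V_q^{\pm1}$ and $T_q^{\pm1}$ leave every $X_j$ invariant, and
\begin{equation}\label{eq-tri}
(T_q^n-R^n)(X)\subset X_{q-1},\quad n\in\mathbb{Z},\ q\geq 1.
\end{equation}
Note that $F_q$, $V_q$ and the restriction of $T_q$ to $X_q$ depend only on $r_1,\ldots,r_q$. We may thus choose the $r_q$ one after another.

Suppose that $r_1,\ldots,r_{q-1}$ have been fixed. By \eqref{eq-B1} there is some $K_q>0$ with
\begin{equation}\label{eq-c}
2^q\|\psi\|\,\|T_{q-1}^iy_q\|\leq K_q\alpha^{|i|},\quad i\in\mathbb{Z}.
\end{equation}
We choose first $\gamma_q>0$ so small that
\begin{equation}\label{eq-gamma}
\gamma_q\,\|V_{q-1}^{-1}\|\,\|V_i\|\,(4\beta)^{L_i+1}\leq 2^{-q},\quad 0\leq i<q,
\end{equation}
and then $r_q\geq q$ so large that
\begin{equation}\label{eq-r}
r_q\geq(1+3K_q)\|V_{q-1}^{-1}\|,\qquad \beta(2r_q+1)K_q2^{-r_q}\leq\gamma_q.
\end{equation}

This choice has three consequences. First, \eqref{eq-B2} and \eqref{eq-c} show that $\|F_q\|\leq K_q\sum_{i\in\mathbb{Z}}2^{-|i|}=3K_q$, whatever the value of $r_q$. Hence
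\begin{equation}\label{eq-e1}
\|V_q^{-1}\|\leq r_q.
\end{equation}
Secondly, if $2r_q\leq n\leq\rho(2r_q)$ and $|i|\leq r_q$ then $r_q\leq n+i\leq L_q$. Therefore
\begin{equation}\label{eq-e2}
\|F_qR^n\|\leq(2r_q+1)K_q\alpha^{r_q}\beta^{-r_q}\leq\gamma_q,\quad 2r_q\leq n\leq\rho(2r_q).
\end{equation}
Thirdly, $T_q=(I+F_q)T_{q-1}(I-F_q)$, where $F_qT_{q-1}=F_qR$ by \eqref{eq-tri}, and $F_qRF_q=0$. Thus $T_q-T_{q-1}=F_qR-T_{q-1}F_q$. The sums telescope, and we obtain
\begin{equation}\label{eq-diff}
(T_q-T_{q-1})x=\pi_q(R^{r_q+1}x)\,T_{q-1}^{-r_q}y_q-\pi_q(R^{-r_q}x)\,T_{q-1}^{r_q+1}y_q.
\end{equation}
Since $r_q+1\leq L_q$ it follows that
\begin{equation}\label{eq-e3}
\|T_q-T_{q-1}\|\leq K_q2^{-r_q}(\beta^{-1}+\alpha)\leq\gamma_q.
\end{equation}

\medskip
\textit{Step 3: the operator.} The operators $V_q^{\pm1}$ act as the identity on $E_{q+1}$ and so have norm at least $1$. By \eqref{eq-gamma},
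\begin{equation}\label{eq-delta}
\delta_q:=\sum_{j>q}\gamma_j\|V_{j-1}^{-1}\|\leq\frac{2^{-q}}{\|V_q\|\,(4\beta)^{L_q+1}},\quad q\geq 0.
\end{equation}
In view of \eqref{eq-e3} the limit $T=\lim_qT_q$ exists in norm, and $\|T-T_q\|\leq\delta_q$. Both $T$ and $T_q$ are within $\delta_0\leq 1/(4\beta)$ of $R$. Hence $T$ is invertible, and $T^{-1}$ and $T_q^{-1}$ have norm at most $2\beta$. It follows that $\|T^{-1}-T_q^{-1}\|\leq(2\beta)^2\delta_q$ and
\begin{equation}\label{eq-close}
\|T^{-n}-T_q^{-n}\|\leq n(2\beta)^{n+1}\delta_q\leq 1,\quad 0\leq n\leq L_q.
\end{equation}
By \eqref{eq-diff}, $T_j-T_{j-1}$ vanishes on $X_q$ for $j>q$. Thus $T$ agrees with $T_q$ on $X_q$, and it maps this space onto itself. In particular, $T$ extends $S$.

\medskip
\textit{Step 4: proof of} (a). For $q,k\geq 1$ let $a_{q,k}=2^{-q}b_k\otimes e_0\in E_q$. The vector $R^ia_{q,k}$ is supported at position $-i$, so that $\pi_q(R^ia_{q,k})$ is $1$ for $i=0$ and $0$ otherwise. Hence
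\[
z_{q,k}:=V_qa_{q,k}=a_{q,k}+y_q,\qquad\|z_{q,k}-y_q\|\leq 2^{-q}.
\]
Since $z_{q,k}\in X_q$, we deduce from \eqref{eq-B3} that
\[
\|T^nz_{q,k}\|=\|V_qR^na_{q,k}\|\leq\|V_q\|(2\beta)^{L_q}\,2^{-|n|},\quad n\geq -k.
\]
The constant does not depend on $k$. Every non-empty open set contains, for some $q$, the closed ball of radius $2^{-q}$ around $y_q$. Thus $T$ has property (H), and Theorem \ref{t-crit} applies.

\medskip
\textit{Step 5: proof of} (b). Let $x\in X$ be a vector for which the upper limit in (b) is finite. We have to show that $x\in Y$. There are $M\geq\|x\|$ and, for all large $q$, integers $m_q$ such that
\[
2r_q\leq m_q\leq\rho(2r_q),\qquad\|T^{-m_q}x\|\leq M.
\]
From now on we consider only such $q$. By \eqref{eq-close},
\begin{equation}\label{eq-2M}
\|T_q^{-m_q}x\|\leq 2M.
\end{equation}
As $F_qR^{m_q}$ vanishes on $X_{q-1}$, \eqref{eq-tri} implies that $F_qx=F_qR^{m_q}T_q^{-m_q}x$. Hence \eqref{eq-e2} and \eqref{eq-2M} give
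\[
\|F_qx\|\leq 2M\gamma_q.
\]
By \eqref{eq-V} we have that $V_q^{-1}x-V_{q-1}^{-1}x=-V_{q-1}^{-1}F_qx$. Therefore $u=\lim_qV_q^{-1}x$ exists in $X$, and
\begin{equation}\label{eq-u}
\|u-V_q^{-1}x\|\leq 2M\delta_q.
\end{equation}
Now $R^{-m_q}V_q^{-1}=V_q^{-1}T_q^{-m_q}$. Combining \eqref{eq-e1}, \eqref{eq-delta}, \eqref{eq-2M} and \eqref{eq-u} we find that
\[
\|R^{-m_q}u\|\leq\|V_q^{-1}\|\,\|T_q^{-m_q}x\|+2M\beta^{m_q}\delta_q\leq 2M(r_q+1)\leq 2Mm_q.
\]
Since $m_q\to\infty$, this linear bound is compatible with \eqref{eq-B4} only if $u_j=0$ for all $j\geq 1$. Thus $u\in Y$, and so $V_qu=u$ for all $q$. Finally, by \eqref{eq-u} and \eqref{eq-delta},
\[
\|x-u\|=\|V_q(V_q^{-1}x-u)\|\leq 2M\|V_q\|\delta_q\leq 2M2^{-q}\to 0.
\]
Hence $x=u\in Y$.

\medskip
\textit{Step 6: the operator $T'$.} Condition (ii) of Proposition \ref{p-wei} served only to prove \eqref{eq-B4}, which was used only in Step 5. We may therefore repeat the construction and Step 4 with every $D_i$ replaced by $\frac12I$ and every $b_k$ by $b_1$. This yields an extension $T'$ of $S$ with property (H) for which $z_{q,k}$ does not depend on $k$. By Remark \ref{r-chaos}, $T'$ is chaotic.
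\end{proof}

We arrive at the answer to the question of Bonilla and Grosse-Erdmann.

\begin{corollary}\label{c-main}
Let $X$ be a separable Banach space with a complemented copy of $\Lambda(Z)$ for some non-reflexive space $Z$. Then there is an invertible operator $T$ on $X$ that has property \emph{(H)}, hence is $\mathcal{A}$-hypercyclic for every admissible family $\mathcal{A}$, and such that
\begin{itemize}
\item[\rm (i)] $T$ has no non-zero periodic point and no unimodular eigenvalue;
\item[\rm (ii)] the Dirac measure at $0$ is the only $T$-invariant Borel probability measure;
\item[\rm (iii)] $T^{-1}$ is not frequently hypercyclic.
\end{itemize}
In particular, for operators on $X$, there is no admissible family $\mathcal{A}$ for which $\mathcal{A}$-hypercyclicity implies chaos, and no Furstenberg family for which it is equivalent to chaos.
\end{corollary}

\begin{proof}
Write $X\cong Y\oplus\Lambda(Z)$ and apply Theorem \ref{t-main} with $S=\frac12I$ and $\rho(n)=n^2$. For this $S$, assertion (b) holds for all $x\neq 0$. Hence, if $x\neq 0$ and $B\subset X$ is bounded, the set $\{m\geq 0:T^{-m}x\in B\}$ misses infinitely many intervals $[n,n^2]$ and so has lower density $0$. This gives (i) and (iii).

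An invariant probability measure other than the Dirac measure at $0$ would give positive mass to some bounded Borel set $B$ with $0\notin B$. By Birkhoff's ergodic theorem for $T^{-1}$, some backward orbit would then visit $B$ with positive density. This is impossible, which proves (ii).

Finally, a family for which $\mathcal{A}$-hypercyclicity on $X$ is equivalent to chaos would be admissible, because $T'$ is chaotic. Then $T$ would be $\mathcal{A}$-hypercyclic and hence chaotic, contradicting (i).
\end{proof}

Since $c_0\cong c_0(c_0)$ and $\ell^1\cong\ell^1(\ell^1)$, the corollary applies to every separable space with a complemented copy of $c_0$ or $\ell^1$. Examples are $C[0,1]$, $L^1[0,1]$ and the spaces of compact and of trace class operators on $\ell^2$.

\begin{remark}
(a) The operators $T$ and $T'$ are $\mathcal{A}$-hypercyclic for exactly the same families. So chaos cannot be characterized by any combination of $\mathcal{A}$-hypercyclicities and their negations either.

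(b) For general $S$, the same proof shows that $T$ has precisely the periodic points, unimodular eigenvectors and invariant probability measures of $S$. These objects can thus be copied from an arbitrary invertible operator on a separable Banach space.

(c) Grivaux and Matheron \cite{GrMa14} proved that frequently hypercyclic operators on reflexive spaces have invariant probability measures of full support. By (ii), no admissible family can make up for the lack of reflexivity in their theorem.
\end{remark}

\section{Chaos and reflexivity}\label{s-refl}

For $P=1$ the following is the theorem of Cardeccia and Muro \cite{CaMu22} on reflexive spaces. The polynomial requires only a small addition to their compactness argument.

\begin{proposition}\label{p-CM}
Let $T$ be an operator on a separable Banach space such that $P(T)$ is weakly compact for some non-zero polynomial $P$. Then $T$ is chaotic if and only if it is $\mathcal{AP}_b$-hypercyclic.
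\end{proposition}

\begin{proof}
One implication is Example \ref{ex-adm}(b). Conversely, let $x$ be an $\mathcal{AP}_b$-hypercyclic vector and $U$ a non-empty open set. A non-zero polynomial in a hypercyclic operator has dense range, see \cite[Theorem 2.54]{GrPe11}. Hence there is an open ball $B$ with $\overline{P(T)B}\subset U$. Choose $k\geq 1$ and integers $a_n\geq 0$ such that $T^{a_n+jk}x\in B$ for $0\leq j\leq n$. The averages
\[
x_n=\frac1n\sum_{j=0}^{n-1}T^{a_n+jk}x
\]
lie in $B$ and satisfy $\|T^kx_n-x_n\|\leq\frac1n\operatorname{diam}B$. The sequence $(P(T)x_n)_n$ has a weak cluster point. It is fixed by $T^k$, and it lies in the closed convex set $\overline{P(T)B}\subset U$.
\end{proof}

Together with Corollary \ref{c-main} this leads to a dichotomy.

\begin{theorem}\label{t-refl}
Let $X\neq\{0\}$ be a separable Banach space that has an unconditional basis, or is a Banach lattice, or is of the form $\Lambda(Z)$. The following are equivalent:
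\begin{itemize}
\item[\rm (a)] $X$ is reflexive;
\item[\rm (b)] for some Furstenberg family $\mathcal{A}$, the $\mathcal{A}$-hypercyclic operators on $X$ are exactly the chaotic ones;
\item[\rm (c)] for some admissible family $\mathcal{A}$, every $\mathcal{A}$-hypercyclic operator on $X$ is chaotic;
\item[\rm (d)] for some admissible family $\mathcal{A}$, every $\mathcal{A}$-hypercyclic operator on $X$ has an invariant Borel probability measure other than the Dirac measure at $0$.
\end{itemize}
In particular, an arbitrary separable Banach space $Z$ is reflexive if and only if some Furstenberg family characterizes chaos on $\ell^2(Z)$.
\end{theorem}

\begin{proof}
By Proposition \ref{p-CM}, (a) implies (b) and (c) with $\mathcal{A}=\mathcal{AP}_b$. The uniform measure on a non-zero periodic orbit shows that (c) implies (d).

Suppose now that $X$ is not reflexive. To see that (b) and (d) fail it suffices to check that Corollary \ref{c-main} applies. If $X=\Lambda(Z)$ then either $Z$ is not reflexive, or $\Lambda$ is $c_0$ or $\ell^1$ and is complemented in $X$. In both cases we are done.

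A space with an unconditional basis is a Banach lattice under an equivalent norm. If $X$ is a non-reflexive Banach lattice then $X$ or $X^*$ contains $c_0$, see \cite[Theorems 2.4.12 and 2.4.15]{Mey91}; for complex lattices one considers the real part. In the first case $c_0$ is complemented in $X$ by Sobczyk's theorem. In the second case $X$ has a complemented copy of $\ell^1$ by a theorem of Bessaga and Pe{\l}czy\'nski. See \cite[Theorem 2.f.5 and Proposition 2.e.8]{LiTz77} for these two results.
\end{proof}

\begin{remark}
Some hypothesis on $X$ is needed. If $X^{**}/X$ is finite-dimensional then, for every operator $T$, there is a non-zero polynomial $P$ such that $P(T)^{**}$ maps $X^{**}$ into $X$. Thus $P(T)$ is weakly compact. For James's space $J$, chaos is therefore characterized by a Furstenberg family on $J$, but not on $\ell^2(J)$. We do not have a description of all separable spaces that satisfy (b).
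\end{remark}

\section{Examples}\label{s-ex}

An operator $T$ has \textit{dense small periodic sets} if every non-empty open set contains a non-empty closed set that is invariant under some $T^k$, $k\geq 1$. Cardeccia and Muro \cite[Question 4.2]{CaMu22} asked whether hypercyclic operators with this property are chaotic. They proved this for adjoint operators and for weighted shifts with respect to an unconditional basis.

Following Bayart, Grivaux, Matheron and Menet \cite{BGMM24}, $T$ is \textit{hereditarily frequently hypercyclic} if, for any non-empty open sets $U_p$ and any sets $A_p$ of positive lower density, $p\geq 1$, there is a vector $x$ for which each set $\{n\in A_p:T^nx\in U_p\}$ has positive lower density. These authors asked whether such an operator can fail to be chaotic, and whether it can have an inverse that is not frequently hypercyclic; see \cite[Section 9, in particular Question 9.19]{BGMM24}. One operator answers all three questions.

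\begin{theorem}\label{t-ex}
On each of the spaces $c_0$ and $\ell^1$ there is an invertible, mixing, hereditarily frequently hypercyclic operator with dense small periodic sets that has no non-zero periodic point and whose inverse is not frequently hypercyclic.
\end{theorem}

\begin{proof}
Let $T$ be the operator of Corollary \ref{c-main}. We apply Theorem \ref{t-crit}(a) three times; sets $A_p$ that are not specified are taken to be empty.

The choice $A_1=\{g_2\}$, $A_2=\{g_2+n\}$ shows that $T^n(U_1)$ meets $U_2$ for every $n\geq g_2$. Thus $T$ is mixing.

Given a non-empty open set $U$, choose $U_1$ with $\overline{U_1}\subset U$, and let $A_1=\{jg_1:j\geq 1\}$. For the resulting vector $x$, the closure of $\{T^{jg_1}x:j\geq 1\}$ is a $T^{g_1}$-invariant subset of $U$.

Finally, any sequence of sets of positive lower density has, for every $g$, a $g$-separated sequence of subsets of positive lower density. This is a lemma of Martin, Menet and Puig \cite[Lemma 2.2]{MMP22}, see also \cite[Lemma 2.2]{BGMM24}. Hence $T$ is hereditarily frequently hypercyclic.
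\end{proof}

The inverse of this operator is still upper frequently hypercyclic, as is the inverse of any invertible frequently hypercyclic operator by a result of Bayart and Ruzsa \cite{BaRu15}. Since $\rho$ is arbitrary in Theorem \ref{t-main}, their result cannot be supplemented by any universal bound on the gaps between visits.

We finish with Fr\'echet spaces. Here an algebraic argument suffices, and reflexivity is of no help. Let $\omega$ denote the space of all scalar sequences with the product topology.

\begin{theorem}\label{t-omega}
There is an operator on $\omega$ without non-zero periodic points that is $\mathcal{A}$-hypercyclic whenever some operator on a non-zero Hausdorff topological vector space is $\mathcal{A}$-hypercyclic.
\end{theorem}

\begin{proof}
Let $\mathcal{R}$ be the space of rational functions $P(t)/Q(t)$, where $P$ is a polynomial and $Q$ is a finite product of polynomials $1-t^k$, $k\geq 1$. Its dimension is countably infinite. So its algebraic dual $X$, with the topology of pointwise convergence, is isomorphic to $\omega$. We define $T$ on $X$ by $(Tx)(f)=x(tf)$. Since $(1-t^k)\mathcal{R}=\mathcal{R}$ for all $k\geq 1$, the only periodic point is $0$.

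Let $(U_p)_{p\geq 1}$ be a base of non-empty open sets in $X$. There are $y_p\in X$ and finite-dimensional subspaces $\mathcal{R}_p\subset\mathcal{R}$ such that $U_p$ contains every $x$ that agrees with $y_p$ on $\mathcal{R}_p$. Choose $g_p\geq 1$ such that the non-zero elements of $\mathcal{R}_p$ vanish at $0$ to order less than $g_p$.

Suppose that we have sets $A_p\in\mathcal{A}$ for which the intervals $[n,n+g_p)$, indexed by the pairs $(p,n)$ with $n\in A_p$, are pairwise disjoint. Non-zero elements of different spaces $t^n\mathcal{R}_p$ then vanish at $0$ to different orders, so the sum of these spaces is direct. Hence there is some $x\in X$ with $x(t^nf)=y_p(f)$ for all $f\in\mathcal{R}_p$, $n\in A_p$, $p\geq 1$. Then $T^nx\in U_p$ for $n\in A_p$, and $x$ is $\mathcal{A}$-hypercyclic.

It remains to find the $A_p$. We may assume that $\varnothing\notin\mathcal{A}$. Let $y$ be an $\mathcal{A}$-hypercyclic vector for an operator $S$ on a non-zero Hausdorff topological vector space. As before, the vectors $S^iy$ are non-zero and pairwise distinct. We choose non-empty open sets $O_p$ inductively in such a way that $0$ is not in the closure of
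\[
K_p=\bigcup_{q\leq p}\ \bigcup_{0\leq i<g_q}S^i(O_q),
\]
where $K_0=\varnothing$. For small $s>0$, none of the vectors $sS^iy$, $0\leq i<g_p$, lies in $\overline{K_{p-1}}$. So $sy$ has an open neighbourhood $O_p$ such that the sets $S^i(O_p)$, $0\leq i<g_p$, are pairwise disjoint and miss both $K_{p-1}$ and a neighbourhood of $0$. In the end we have that $S^i(O_p)\cap O_q=\varnothing$ whenever $0\leq i<g_p$ and $(i,q)\neq(0,p)$. Thus the sets $A_p=\{n\geq 0:S^ny\in O_p\}$ are as required.
\end{proof}

The space $\omega$ is reflexive, and the backward shift on it is chaotic. Hence the operator just constructed is $\mathcal{AP}_b$-hypercyclic without being chaotic, so that the theorem of Cardeccia and Muro does not extend to reflexive Fr\'echet spaces. This answers \cite[Question 4.1]{CaMu22}. For the same reason, no other Furstenberg family characterizes chaos on $\omega$.

\end{document}
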